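\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linearization of order embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Order embeddings of a matrix domain into matrices of the same size are linear fractional, while order embeddings into larger spaces can be wild. We prove that the existence of an order embedding is nevertheless a linear problem. All finite subsets of a finite-dimensional ordered vector space embed into a second ordered vector space if and only if the first cone is a limit of linear sections of the second. This is an order-theoretic counterpart of Ribe's theorem for Banach spaces. It follows that an open subset of an ordered vector space embeds into the $n\times n$ hermitian matrices if and only if the cone is a spectrahedron of size $n$. We also determine when two cones have the same finite subposets, and show that the product of three chains with $23$ elements is not a sphere order.
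\end{abstract}

\section{Introduction}

A map $\phi$ between partially ordered sets is an order embedding if $x\le y\iff\phi(x)\le\phi(y)$. Let $S_n$ be the space of $n\times n$ hermitian matrices with the Loewner order. Mori and \v Semrl \cite{MS} proved that for $n\ge2$ the order embeddings of an open connected subset of $S_n$ into $S_n$ are exactly the boundary values of biholomorphic automorphisms of the generalized upper half-plane. In particular, they are linear fractional. \v Semrl \cite{Se} obtained the corresponding formula for real symmetric matrices.

Nothing of this kind is true for a larger target. As observed in \cite[Section 7]{MS}, the map $X\mapsto X\oplus\varphi(X)$ is an order embedding for every order preserving $\varphi$, and in infinite dimensions there are still other wild examples. The classical rigidity theorems for cones \cite{Al,Ze,NS,AS,LGI} do not help, since they concern bijections. So the maps cannot be classified, and the basic remaining question is which ordered spaces embed into which. For two matrix spaces the answer is the inequality between their sizes \cite[Lemma 6.3]{MS}. We answer the question for an arbitrary finite-dimensional cone and the Loewner order, and we answer its finite version for every target.

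By an ordered space we mean a real Hausdorff locally convex space $W$ with a closed convex cone $W_+$ such that $W_+\cap -W_+=\{0\}$. Throughout, $V$ is a nonzero finite-dimensional ordered space whose cone has an interior point $e$, and $\|x\|=\min\{t\ge0: -te\le x\le te\}$. A section of $W_+$ is a cone $L^{-1}(W_+)$, where $L:V\to W$ is linear. Cones in $V$ are said to converge if their intersections with the unit ball converge in the Hausdorff metric. A linear map $L:V\to W$ is an \emph{$\eps$-embedding} if
$$
x\ge0\ \Longrightarrow\ Lx\ge0\ \Longrightarrow\ x\ge-\eps\|x\|e,\qquad x\in V.
$$

Our main result is the following.

\begin{theorem}\label{main}
Let $W$ be any ordered space. The following conditions are equivalent.
\begin{itemize}
\item Every finite subset of $V$ has an order embedding into $W$.
\item The cone $V_+$ is a limit of sections of $W_+$.
\item For every $\eps>0$ there is a linear $\eps$-embedding of $V$ into $W$.
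\end{itemize}
\end{theorem}

The first condition holds whenever some nonempty open subset of $V$ has an order embedding into $W$, because every finite set can be moved into that subset by a dilation and a translation. No regularity of the embedding is required. In general one cannot dispense with the limit in the second condition, but for matrices one can.

\begin{theorem}\label{matrix}
Let $n\ge1$. The following conditions are equivalent.
\begin{itemize}
\item Some nonempty open subset of $V$ has an order embedding into $S_n$.
\item Every finite subset of $V$ has an order embedding into $S_n$.
\item There is a linear map $L:V\to S_n$ with $V_+=\{x:Lx\ge0\}$, that is, $V_+$ is a spectrahedron of size $n$.
\end{itemize}
\end{theorem}

The same is true with $S_n$ replaced by the real symmetric matrices, by Minkowski space, or by any other finite-dimensional space with a homogeneous cone.

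Theorem \ref{main} should be compared with Ribe's theorem \cite{Ri}, according to which the finite-dimensional linear structure of a Banach space is determined by its metric. The linearization of isometric embeddings by Figiel \cite{Fi} and by Godefroy and Kalton \cite{GK} is closer still, and we borrow two ideas from it: supporting functionals along long segments, and averaged derivatives. The new difficulty is that an order carries no scale. The increments of an order embedding of a finite set may have arbitrarily different sizes, so there is neither a Lipschitz bound nor a derivative to pass to.

This difficulty is familiar from the theory of sphere orders, which are the finite posets that embed into a Minkowski space. Brightwell and Winkler \cite{BW} showed that finite subposets determine the dimension of Minkowski space. Scheinerman and Wierman \cite{SW} proved that the infinite poset $\mathbb Z^3$ does not embed into three-dimensional Minkowski space. Whether every \emph{finite} subset of $\R^3$ does so remained open from 1984 until Felsner, Fishburn and Trotter \cite{FFT} found, by Ramsey theory, a finite subset that is not a sphere order at all. Their result is the special case of Theorem \ref{main} in which $V_+$ is an octant and $W_+$ is a Lorentz cone. The first explicit poset that is not a sphere order, the Boolean lattice $\{0,1\}^6$, was found only recently by Meyer \cite{Me}. We know of no earlier result for general pairs of cones. Our method also gives an explicit three-dimensional example, $\{0,\dots,22\}^3$.

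The easy implications of Theorem \ref{main} are verified in Section \ref{easy}, and the hard one is proved in Section \ref{hard}. Section \ref{fin} treats finite-dimensional targets. There we prove Theorem \ref{matrix} and decide when two cones have the same finite subposets. Section \ref{explicit} contains explicit bounds for products of chains. It is independent of the rest and shows one of the main ideas in its simplest form. We close with applications and examples.

\section{From linear maps to order embeddings}\label{easy}

Let $W_+^*$ be the set of continuous linear functionals that are nonnegative on $W_+$. By the Hahn--Banach theorem, $w\ge0$ if and only if $\lambda(w)\ge0$ for all $\lambda\in W_+^*$. A state of $V$ is a functional $f\in V_+^*$ with $f(e)=1$. The states form a compact set, and $\|x\|=\max_f|f(x)|$. We fix a linear functional $\ell_0$ such that $\ell_0(x)\ge\|x\|$ for all $x\in V_+$.

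\begin{proposition}
In Theorem \ref{main}, the third condition implies the second, and the second implies the first.
\end{proposition}

\begin{proof}
If $L$ is an $\eps$-embedding, then $L^{-1}(W_+)$ contains $V_+$, and each of its points $x$ is within distance $\eps\|x\|$ of $V_+$. This gives the first implication.

Suppose that $L_k^{-1}(W_+)\to V_+$, and let $F\subset V$ be finite. Put $Ax=x+\delta\ell_0(x)e$. If $\delta>0$ is small, then for distinct $x,y\in F$ the vector $A(y-x)$ is interior to $V_+$ when $x\le y$, and lies outside $V_+$ otherwise. By convexity, an interior point of $V_+$ belongs to $L_k^{-1}(W_+)$ for all large $k$. A point outside $V_+$ lies outside $L_k^{-1}(W_+)$ for all large $k$. Hence $L_kA$ is an order embedding of $F$ for large $k$.
\end{proof}

\section{From order embeddings to linear maps}\label{hard}

We prove the remaining implication in a form that is uniform in the target.

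\begin{theorem}\label{uniform}
For every $\eps>0$ there is a finite set $F\subset V$ with the following property. If $F$ has an order embedding into an ordered space $W$, then there is a linear $\eps$-embedding of $V$ into $W$.
\end{theorem}

Fix $\eps>0$. We first reduce the definition of an $\eps$-embedding to finitely many inequalities.

\begin{lemma}\label{test}
There are distinct states $\ell_1,\dots,\ell_p$, vectors $v_1,\dots,v_p\in V_+$ of norm at most one, and a number $\eta>0$ with the following properties.
\begin{enumerate}
\item We have $\ell_i(v_i)=0$, and $\ell_j(v_i)>0$ for $j\ne i$.
\item If $\ell_i(y)>0$, then $y+tv_i\ge0$ for all large $t$.
\item If $L:V\to W$ is a positive linear map and $\lambda_1,\dots,\lambda_p\in W_+^*$ satisfy $\lambda_i(L(v_i-\eta e))<0$ for all $i$, then $L$ is an $\eps$-embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu(x)$ be the minimum of $f(x)$ over all states $f$. The function $\mu$ is concave and $1$-Lipschitz, so it is differentiable on a dense set. At a point $x$ of differentiability the minimizing state $\ell$ is unique. It is therefore the only state that vanishes at $x-\mu(x)e\in V_+$. Choose finitely many such points so that every point of the unit ball is within $\eps/4$ of one of them. After rescaling the vectors and removing repeated states, we obtain $\ell_i$ and $v_i$ such that $\ell_i$ is the only state vanishing at $v_i$, and
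\begin{equation}\label{net}
\min_i\ell_i(x)\le\mu(x)+\eps/2,\qquad \|x\|\le1.
\end{equation}
This gives (1). By compactness, a sequence of states $f_k$ with $f_k(v_i)\to0$ converges to $\ell_i$. If $f_k(y+t_kv_i)<0$ and $t_k\to\infty$, then $f_k(v_i)\to0$, and so $\ell_i(y)\le0$. This proves (2).

Choose $\eta$ so that $\|f-\ell_i\|<\eps/2$ for every state $f$ with $f(v_i)<\eta$. Under the assumptions of (3), $f_i=\lambda_i\circ L/\lambda_i(Le)$ is such a state. If $Lx\ge0$ and $\|x\|=1$, then $f_i(x)\ge0$, so $\ell_i(x)\ge-\eps/2$ for all $i$. By (\ref{net}), $\mu(x)\ge-\eps$.
\end{proof}

We keep this notation and put $M=1+p/\eta$.

\begin{lemma}\label{dual}
Suppose that there is no $\eps$-embedding of $V$ into $W$, and let $\lambda_1,\dots,\lambda_p\in W_+^*$.
\begin{enumerate}
\item There are no $w_1,\dots,w_p\in W_+$ and $m_1,\dots,m_p>0$ such that $\lambda_k(w_k)>(M-1)m_k$ for all $k$ and $\lambda_k(w_j)\le m_k$ for all $j\ne k$.
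\item There are $\alpha_1,\dots,\alpha_p\ge0$, not all zero, such that
$$
\sum_i\alpha_i\lambda_i(L(v_i-\eta e))\ge0
$$
for every positive linear map $L:V\to W$. For these numbers,
$$
\eta\,\alpha_k\lambda_k(w)\le\sum_{l\ne k}\alpha_l\lambda_l(w),\qquad w\in W_+,\quad 1\le k\le p.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the positive map $Lx=\sum_j\ell_j(x)w_j$ satisfies
$$
\lambda_k(Lv_k)\le pm_k<\eta\lambda_k(w_k)\le\eta\lambda_k(Le)
$$
for all $k$, contrary to Lemma \ref{test}(3).

(2) As $L$ runs over the positive maps, the vectors $(\lambda_i(L(v_i-\eta e)))_i$ form a convex cone in $\R^p$. By Lemma \ref{test}(3) this cone misses the open negative orthant, and separation gives the $\alpha_i$. For the last inequality take $Lx=\ell_k(x)w$.
\end{proof}

The next lemma is the only place where we use that the embedding reflects the order. It plays the role of Figiel's lemma \cite{Fi}.

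\begin{lemma}\label{threshold}
Every finite set $E\subset V$ is contained in a finite set $F$ with the following property. For every order embedding $\phi:F\to W$, every $i$ and every integer $c$, there is a function
$$
g_{i,c}=\lambda_{i,c}\circ\phi+\mathrm{const},\qquad \lambda_{i,c}\in W_+^*,
$$
that is positive on $E^+=\{z\in E:\ell_i(z)\ge c\}$ and negative on $E^-=E\setminus E^+$.
\end{lemma}

\begin{proof}
If $E^+$ or $E^-$ is empty, take a constant. Only finitely many pairs $(i,c)$ remain. For each of them choose $a<a'<c$ with $\ell_i<a$ on $E^-$, and put $P=a'e-tv_i$ and $Q=ae+tv_i$. For large $t$, Lemma \ref{test}(2) shows that $P$ is a lower bound of $E^+$ and $Q$ is an upper bound of $E^-$. Include $P$ and $Q$ in $F$. Since $\ell_i(P)>\ell_i(Q)$, we have $\phi(P)\not\le\phi(Q)$. So there is $\lambda\in W_+^*$ with $\lambda(\phi(P))>\lambda(\phi(Q))$. Subtract from $\lambda\circ\phi$ a constant strictly between these two values.
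\end{proof}

The functions $g_{i,c}$ are order preserving, and they change sign across a hyperplane. If they were functions of $\ell_i$ alone, they would soon contradict Lemma \ref{dual}(2). We will find a base point at which this is almost the case, on all the scales of size that we need.

Let $Y$ be a countable dense rational subspace of $V$ containing $e,v_1,\dots,v_p$. Write $Y$ as the union of finite sets $Y_1\subset Y_2\subset\cdots$. Put
$$
N_n=2^{n+2}p^2,\qquad r_1=1,\qquad r_{n+1}=N_n(r_n+2).
$$
For $s\in\R$ and $T>0$ we write $s^{[T]}=\operatorname{sign}(s)|s|^{1/T}$.

\begin{proposition}\label{base}
Suppose that the conclusion of Theorem \ref{uniform} fails for $\eps$, and let $\nu$ be a positive integer. Then there are
\begin{itemize}
\item an ordered space $W$ that admits no $\eps$-embedding of $V$;
\item an order preserving map $\psi$ into $W$, defined on a set that contains $Y_\nu$, all the sets $Y_\nu+v_i$, and the points $\pm r_ne$, $n\le\nu+1$;
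\item functions $g_i=\lambda_i\circ\psi+\mathrm{const}$, where $\lambda_i\in W_+^*$ and $1\le i\le p$;
\item numbers $0<\theta_{i,1}\le\dots\le\theta_{i,\nu}$, and a finite set $\cT\subset(0,\infty)$ containing $1$,
\end{itemize}
such that the following statements hold.
\begin{enumerate}
\item[(a)] We have $g_i(-e)<0<g_i(e)$, and the numbers $m_{i,n}=g_i(r_ne)-g_i(-r_ne)$ satisfy
$$
m_{i,n}\le\theta_{i,n}\le2Mm_{i,n+1},\qquad n\le\nu.
$$
\item[(b)] If $i\ne j$ and $1<\theta_{i,b'}/\theta_{i,b}\le\theta_{j,a'}/\theta_{j,a}$, then there is $T\in\cT$ with
$$
\theta_{i,b'}/\theta_{i,b}\le2^T\le\theta_{j,a'}/\theta_{j,a}.
$$
\item[(c)] For all $i$, $n\le\nu$, $T\in\cT$ and $y\in Y_\nu$,
$$
0\le\arctan\Big(\big(g_i(y+v_i)/\theta_{i,n}\big)^{[T]}\Big)-\arctan\Big(\big(g_i(y)/\theta_{i,n}\big)^{[T]}\Big)\le\frac1\nu .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a random base point.} Let $\Lambda$ be a large integer. Its size will be specified in Step 4 and depends only on $\nu$ and the data fixed above. Let $\xi=\sum_kt_kv_k$, where $t_1,\dots,t_p$ are independent and uniformly distributed on $\{1,\dots,\Lambda\}$. Let $B$ be the set of values of $\xi$. By Lemma \ref{test}(2) there is $\Lambda'>0$ such that, for every $i$,
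\begin{equation}\label{block}
z'\le z+e+\Lambda'v_i\quad\text{whenever } z,z'\in B \text{ and } |\ell_i(z-z')|<1 .
\end{equation}
Put
$$
u_{i,n}=(r_n+2)e-\Lambda'v_i,\qquad \zeta=\sum_{i\le p,\ n\le\nu}s_{i,n}u_{i,n},\qquad x=\zeta+\xi,
$$
where the $s_{i,n}$ are uniformly distributed on $\{1,\dots,N_n\}$ and are independent of each other and of $\xi$.

Let $E$ consist of all sums of a value of $x$ and a vector that belongs to $Y_\nu$ or to some $Y_\nu+v_i$, or is one of
$$
\pm r_ne,\qquad \pm(r_n+1)e,\qquad \pm((r_n+1)e+\Lambda'v_i),\qquad n\le\nu+1.
$$
Take $F$ from Lemma \ref{threshold}. By assumption, there is an order embedding $\phi$ of $F$ into a space $W$ that admits no $\eps$-embedding. Write
$$
c_i(x)=\lfloor\ell_i(x)\rfloor,\qquad g_i^x=g_{i,c_i(x)},\qquad m_{i,n}(x)=g_i^x(x+r_ne)-g_i^x(x-r_ne).
$$
For $z\in E$ we have
\begin{equation}\label{sides}
\begin{aligned}
0<g_i^x(z)\le m_{i,n}(x)&\quad\text{if } \ell_i(z-x)\ge0 \text{ and } z\le x+r_ne,\\
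-m_{i,n}(x)\le g_i^x(z)<0&\quad\text{if } \ell_i(z-x)\le-1 \text{ and } z\ge x-r_ne.
\end{aligned}
\end{equation}

\emph{Step 2: growth in the direction $v_i$.} Fix $i$ and $n\le\nu$. Abbreviate $v=v_i$, $r=r_n+1$, $m=m_{i,n+1}$ and $R=r_{n+1}=N_n(r+1)$. Call $x$ \emph{high} if $g_i^x(x+re+\Lambda'v)>Mm(x)$, and \emph{low} if $g_i^x(x-re-\Lambda'v)<-Mm(x)$. If all the random variables except $s_{i,n}$ are fixed, the possible values of $x$ are
$$
x_k=x_0+k((r+1)e-\Lambda'v),\qquad 1\le k\le N_n.
$$
We claim that fewer than $p$ of them are high and fewer than $p$ are low.

Put $z_j=x_j+re$, $z_j'=z_j+\Lambda'v$ and $w_j=\phi(z_j')-\phi(z_j)\in W_+$. The functional $\ell_i$ takes the same value $(j-k)(r+1)+r$ at $z_j-x_k$ and at $z_j'-x_k$. If $j>k$, this value is positive and $z_j\le z_j'\le x_k+Re$. If $j<k$, it is at most $-1$ and $z_j'\ge z_j\ge x_k-Re$. By (\ref{sides}), the functional $\lambda_k=\lambda_{i,c_i(x_k)}$ satisfies $\lambda_k(w_j)\le m(x_k)$ for $j\ne k$. Also $g_i^{x_k}(z_k)\le m(x_k)$, so $\lambda_k(w_k)>(M-1)m(x_k)$ if $x_k$ is high. By Lemma \ref{dual}(1), fewer than $p$ of the points are high.

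For low points use $z_j'=x_j-re$ and $z_j=z_j'-\Lambda'v$. The common value of $\ell_i$ is now $(j-k)(r+1)-r$. The assertions for $j>k$ and $j<k$ remain true, and $g_i^{x_k}(z_k')\ge-m(x_k)$. The claim follows as before.

The probability that $x$ is high or low for some pair $(i,n)$ is therefore at most $\sum_n2p^2/N_n\le1/2$. Fix a value of $\zeta$ for which the conditional probability is at most $1/2$. From now on only $\xi$ is random. For each value $c$ of $c_i$ on $\zeta+B$, put
$$
\theta_{i,n}(c)=\max\{m_{i,n}(x'):x'\in\zeta+B,\ c_i(x')=c\}.
$$
These numbers are positive and nondecreasing in $n$. If $x,x'\in\zeta+B$ and $c_i(x')=c_i(x)$, then $x-e-\Lambda'v_i\le x'\le x+e+\Lambda'v_i$ by (\ref{block}). Hence, if $x$ is neither high nor low for any pair $(i,n)$, then
\begin{equation}\label{anchor}
m_{i,n}(x)\le\theta_{i,n}(c_i(x))\le2Mm_{i,n+1}(x)\quad\text{for all } i \text{ and } n\le\nu .
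\end{equation}

\emph{Step 3: the set $\cT$.} The implied constants below depend only on $\nu$ and the data fixed before the proposition. In particular, they do not depend on $\phi$, $\zeta$ or $\Lambda'$. Each $c_i$ takes $O(\Lambda)$ values on $\zeta+B$. Consider all labels $(i,b,b',c)$ for which $\log_2(\theta_{i,b'}(c)/\theta_{i,b}(c))$ is positive, and call this number the value of the label. List the $O(\Lambda)$ labels by increasing value, and cut the list into $O(\Lambda^{1/2})$ consecutive groups of size $O(\Lambda^{1/2})$. Let $\cT$ consist of $1$ and the largest value in each group. If two labels are in different groups, then the closed interval between their values meets $\cT$.

Let $i\ne j$, and fix all $t_k$ with $k\ne i,j$. By Lemma \ref{test}(1), $\ell_i(x)$ is then a nonconstant affine function of $t_j$ alone, with slope $\ell_i(v_j)$. Likewise $\ell_j(x)$ is a nonconstant affine function of $t_i$ alone. So each event $\{c_i(x)=c,\ c_j(x)=c'\}$ has probability $O(\Lambda^{-2})$. Only $O(\Lambda^{3/2})$ pairs of labels lie in a common group. Thus the numbers $\theta_{i,n}=\theta_{i,n}(c_i(x))$ satisfy (b) except on an event of probability $O(\Lambda^{-1/2})$.

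\emph{Step 4: the choice of $x$.} Put $\psi(y)=\phi(x+y)$ and $g_i(y)=g_i^x(x+y)$. Fix $i,n,T,y$, and all $t_k$ with $k\ne i$. As $t_i$ varies, $c_i(x)$ does not change, and hence neither do $g_i^x$ and $\theta_{i,n}(c_i(x))$. The differences in (c) are nonnegative, and their sum over $t_i=1,\dots,\Lambda$ telescopes to at most $\pi$. So such a difference exceeds $1/\nu$ with probability at most $\pi\nu/\Lambda$. There are $O(\Lambda^{1/2})$ choices of $i,n,T,y$. Hence (c) fails with probability $O(\Lambda^{-1/2})$.

Take $\Lambda$ so large that the two exceptional probabilities add up to less than $1/2$. Then some $x$ satisfies (b), (c) and (\ref{anchor}). The last of these, together with (\ref{sides}), gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Suppose that the conclusion fails, and take the objects of Proposition \ref{base} for $\nu=1,2,\dots$ We suppress the index $\nu$. All limits in $\nu$ are taken in $[-\infty,\infty]$ along a fixed free ultrafilter, and statements that depend on $\nu$ are asserted for a set of indices in the ultrafilter.

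Choose $\alpha_i$ for the functionals $\lambda_i$ as in Lemma \ref{dual}(2). We may assume that the nonempty set $I=\{i:\alpha_i>0\}$ does not depend on $\nu$. From now on all indices $i,j,k,l$ belong to $I$. Multiply $\lambda_i$, $g_i$, $m_{i,n}$ and $\theta_{i,n}$ by $\alpha_i$. This preserves (a), (b) and (c), and we have
\begin{equation}\label{A}
\sum_i\lambda_i(L(v_i-\eta e))\ge0\quad\text{for every positive linear } L:V\to W,
\end{equation}
\begin{equation}\label{B}
\eta\,(g_k(y)-g_k(z))\le\sum_{l\ne k}(g_l(y)-g_l(z))\quad\text{for } z\le y \text{ in } Y_\nu .
\end{equation}
By (a), we also have
\begin{equation}\label{bound}
|g_i(y)|\le\theta_{i,n}\quad\text{if }\|y\|\le r_n .
\end{equation}

Let $\Theta>0$ and $T\in\cT$ depend on $\nu$, and define
\begin{equation}\label{H}
H_k(y)=\lim\,(g_k(y)/\Theta)^{[T]},\qquad y\in Y.
\end{equation}
The function $H_k$ is order preserving. Suppose that $(\theta_{k,n}/\Theta)^{1/T}$ has a finite nonzero limit for some $n$. Then $H_k$ is a positive multiple of $\lim(g_k/\theta_{k,n})^{[T]}$, and (c) gives $H_k(y+v_k)=H_k(y)$ for all $y\in Y$. By Lemma \ref{test}(2), it follows that
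\begin{equation}\label{flat}
H_k(y)\le H_k(y')\quad\text{whenever }\ell_k(y)<\ell_k(y').
\end{equation}

For positive sequences write $\beta\prec\gamma$ if $\lim\beta/\gamma=0$. We distinguish two cases.

\emph{Case 1: there is a pair $(j,a)$ such that $\theta_{j,a}\prec\theta_{i,n}$ for no pair $(i,n)$.} Define $H_i$ by (\ref{H}) with $\Theta=\theta_{j,a}$ and $T=1$. By (\ref{bound}), every $H_i$ is finite. If $\theta_{i,n}\prec\Theta$ for all $n$, then $H_i=0$. Otherwise some $\theta_{i,n}/\Theta$ has a finite nonzero limit. So (\ref{flat}) holds for every index. The function
$$
h_i(s)=\sup\{H_i(y):y\in Y,\ \ell_i(y)<s\}
$$
is finite and nondecreasing, and $h_i(s)\le H_i(y)\le h_i(s')$ whenever $s<\ell_i(y)<s'$. With $r=r_{a+1}$, (a) gives $H_j(re)-H_j(-re)\ge1/(2M)$. Thus $h_j$ is not constant on $[-r-1,r+1]$.

Choose a smooth compactly supported function $\rho\ge0$ on $V$ that is positive on the ball of radius $r+2$. Choose an integer $R$ such that $\rho$ is supported in the ball of radius $R-2$. For $0<\delta<1$, let $\sigma_\delta$ be a Borel map of the ball of radius $R$ into a finite subset of $Y$ contained in that ball, such that $\|\sigma_\delta(z)-z\|\le\delta^2/2$. Put $w=\psi(Re)-\psi(-Re)$ and
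$$
Lu=-\int\partial_u\rho(z)\,\psi(\sigma_\delta(z))\,dz+\kappa\delta\,\ell_0(u)\,w,\qquad u\in V.
$$
For fixed $\delta$ the integral is a finite sum, which is defined for large $\nu$.

We claim that the linear map $L$ is positive for a constant $\kappa$ that depends only on $\rho$ and $R$. Let $u\ge0$, $\|u\|=1$ and $\lambda\in W_+^*$. The function $f(z)=\lambda(\psi(\sigma_\delta(z))-\psi(-Re))$ takes its values in $[0,\lambda(w)]$. On the support of $\rho$ we have $\sigma_\delta(z+\delta u+\delta^2e)\ge\sigma_\delta(z)$, and hence $f(z+\delta u+\delta^2e)\ge f(z)$. A change of variables and Taylor's formula give
$$
0\le\int\frac{\rho(z-\delta u-\delta^2e)-\rho(z)}{\delta}\,f(z)\,dz\le-\int\partial_u\rho(z)f(z)\,dz+\kappa\delta\lambda(w).
$$
Since $\int\partial_u\rho=0$ and $\ell_0(u)\ge1$, the right-hand side is at most $\lambda(Lu)$. This proves the claim.

Insert $L$ into (\ref{A}), divide by $\Theta$, and take the limit in $\nu$. We obtain
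$$
-\sum_i\int\partial_{v_i-\eta e}\,\rho(z)\,H_i(\sigma_\delta(z))\,dz\ge-O(\delta).
$$
As $\delta\to0$, the functions $H_i\circ\sigma_\delta$ converge boundedly and almost everywhere to $h_i\circ\ell_i$. The function $h_i\circ\ell_i$ is constant in the direction $v_i$, so its integral against $\partial_{v_i}\rho$ vanishes. Therefore
$$
\sum_i\int\partial_e\rho(z)\,h_i(\ell_i(z))\,dz\ge0 .
$$
After integration by parts, the $i$th term equals $-\int\rho_i(s)\,dh_i(s)$, where $\rho_i(s)$ is the integral of $\rho$ over the hyperplane $\ell_i=s$ with respect to a suitably normalized Lebesgue measure. Every term is at most zero, and the $j$th term is negative. This is a contradiction.

\emph{Case 2: there is no such pair.} Let $J$ be the set of all $i$ with the following property: for every pair $(l,a)$ there is $n$ with $\theta_{l,a}\prec\theta_{i,n}$. Since $I$ is finite and we are not in Case 1, $J$ is nonempty. Choose a sequence $\theta_*$ among the $\theta_{l,a}$ such that
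$$
\theta_{i,1}\prec\theta_*\ \text{ for all } i,\qquad \theta_{i,n}\prec\theta_*\ \text{ for all } i\notin J \text{ and all } n.
$$
Suppose that $J=\{j\}$, and take $n$ with $\theta_*\prec\theta_{j,n}$. By (a), $m_{l,n+1}\prec m_{j,n+1}$ for all $l\ne j$. This contradicts (\ref{B}) with $k=j$ and $y=-z=r_{n+1}e$.

So $J$ contains distinct indices $i$ and $j$. Choose successively $a$, $b$, the numbers $n_k$ for $k\in J$, $b'$ and $a'$ so that
$$
\theta_*\prec\theta_{j,a}\prec\theta_{i,b}\prec\theta_{k,n_k}\prec\theta_{i,b'}\prec\theta_{j,a'},\qquad k\in J.
$$
Take $T\in\cT$ as in (b), and put $\Theta=\max\{\theta_{j,a},2^{-T}\theta_{i,b'}\}$. Then $\lim T=\infty$ and
$$
\theta_*\le\Theta\le\theta_{k,n_k}\le2^T\Theta\le\theta_{j,a'},\qquad k\in J.
$$
Define $H_k$ by (\ref{H}). For $k\in J$ we have $1\le(\theta_{k,n_k}/\Theta)^{1/T}\le2$, so (\ref{flat}) holds. By (\ref{bound}),
\begin{equation}\label{small}
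|H_k(y)|\le1\quad\text{if } k\notin J \text{ or } \|y\|\le1 .
\end{equation}
With $r=r_{a'+1}$, (a) gives $g_j(re)-g_j(-re)\ge2^T\Theta/(2M)$. Hence $H_j(re)\ge2$ or $H_j(-re)\le-2$. Replacing every $g_k(y)$ by $-g_k(-y)$ preserves (\ref{B}), (\ref{flat}) and (\ref{small}), and these are all that we still need. So we may assume that $H_j(re)\ge2$.

Put $s_k=\inf\{\ell_k(y):y\in Y,\ H_k(y)>1\}$. Then $s_j<\infty$, and $s_k=\infty$ for $k\notin J$. By (\ref{flat}) and (\ref{small}), $s_k\ge1$, and $H_k(y)>1$ whenever $\ell_k(y)>s_k$. The states $\ell_k$ are distinct. So there is $z\in Y$ with $\|z\|<1$ for which the finite ones among the positive numbers $s_k-\ell_k(z)$ are distinct. Let the smallest of these numbers have index $k$. Choose a rational $\tau$ that is larger than it and smaller than all the others, and put $y=z+\tau e$. Then $z\le y$ and
$$
H_k(y)>1,\qquad H_l(y)\le1\ \text{ for } l\ne k,\qquad |H_l(z)|\le1\ \text{ for all } l.
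$$
Choose constants $1<\gamma<\beta<H_k(y)$. By (\ref{H}),
$$
g_k(y)-g_k(z)\ge(\beta^T-\gamma^T)\Theta,\qquad g_l(y)-g_l(z)\le2\gamma^T\Theta\ \text{ for } l\ne k.
$$
Since $\lim T=\infty$, this contradicts (\ref{B}). The proofs of Theorems \ref{uniform} and \ref{main} are complete.
\end{proof}

\section{Finite-dimensional case}\label{fin}

In this section $W$ is finite-dimensional and $W_+$ has nonempty interior. We call $W_+$ cocompact if some compact subset of its interior meets the orbit of every interior point under the linear order automorphisms of $W$. Homogeneous cones are cocompact. Examples are the orthants, the Lorentz cones, and the cones of positive semidefinite real or complex matrices. Thus the next result contains Theorem \ref{matrix}.

\begin{theorem}\label{exact}
Suppose that $W_+$ is cocompact and that every finite subset of $V$ has an order embedding into $W$. Then there is a linear order embedding $L:V\to W$ such that $Le$ is interior to $W_+$.
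\end{theorem}

\begin{proof}
By Theorem \ref{main} there are $1/k$-embeddings $L_k$. The set of unit vectors $x$ with $\mu(x)\le-2/k$ is compact, and $L_k$ maps it into the open complement of $W_+$. So we can add to $L_k$ a small multiple of $x\mapsto\ell_0(x)w$, with $w$ interior to $W_+$, and obtain a $2/k$-embedding that sends $e$ to an interior point. After composing with automorphisms, we may assume that the vectors $L_ke$ stay in a compact subset of the interior.

We have $-L_ke\le L_kx\le L_ke$ for $\|x\|\le1$, so the sequence $(L_k)$ is bounded. Pass to a subsequence that converges to a map $L$. Then $L$ is positive and $Le$ is interior. Let $Lx\ge0$ and $\delta>0$. The vector $L(x+\delta e)$ is interior, so $L_k(x+\delta e)\ge0$ for large $k$. Letting $k\to\infty$ gives $x+\delta e\ge0$. Hence $x\ge0$.
\end{proof}

\begin{theorem}\label{same}
The spaces $V$ and $W$ have the same finite subposets, up to isomorphism, if and only if $\dim V=\dim W$ and each of the cones $V_+$, $W_+$ is a limit of images of the other under linear bijections. If one of the cones is cocompact, this happens if and only if $V$ and $W$ are linearly order isomorphic.
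\end{theorem}

\begin{proof}
An $\eps$-embedding with $\eps<1$ is injective, since $Lx=0$ implies $\|x\|\le\eps\|x\|$. If the finite subposets agree, Theorem \ref{main} gives such maps in both directions. So the dimensions are equal, the maps are bijective, and the limits exist. The converse also follows from Theorem \ref{main}. In the cocompact case, Theorem \ref{exact} gives a linear order embedding between spaces of equal dimension.
\end{proof}

In particular, $S_n$ is determined among all such spaces by the list of its finite subposets.

\section{Explicit bounds}\label{explicit}

When $V_+$ is an orthant, one telescoping sum replaces the whole of Section \ref{hard}.

\begin{proposition}\label{grid}
Let $d\ge2$ and $N\ge q\ge1$ be integers with $d\,(1-(1-q/N)^{d-1})<1$. Suppose that there is an order embedding $\phi$ of $\{0,\dots,N\}^d$ into an ordered space $W$. Then there are $w_1,\dots,w_d\in W_+$ and $\lambda_1,\dots,\lambda_d\in W_+^*$ such that $\lambda_i(w_i)=1$, and $\lambda_i(w_j)<1/q$ for $j\ne i$.
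\end{proposition}

\begin{proof}
Let $u_1,\dots,u_d$ be the standard basis and $v_i=\sum_{j\ne i}u_j$. For $0\le c<N$, the least point of the grid with $x_i=c+1$ is not below the greatest point with $x_i=c$. As in Lemma \ref{threshold}, there is a function $g_{i,c}=\lambda_{i,c}\circ\phi+\mathrm{const}$ that is positive where $x_i>c$ and negative where $x_i\le c$.

Consider a unit cube with least vertex $k$. Fix $i$, and put $g=g_{i,k_i}$ and
$$
\alpha=g(k+u_i+v_i)-g(k+u_i),\quad\beta=g(k+v_i)-g(k),\quad\gamma=g(k+u_i)-g(k+v_i).
$$
Thus $\alpha$ and $\beta$ are the oscillations of $g$ on the two faces perpendicular to $u_i$. Along each edge parallel to $u_i$, the function $g$ increases by at least $\gamma>0$. Call the cube $i$-bad if $\alpha,\beta\ge\gamma/q$. The ratio
$$
r(k)=\frac{g(k+u_i)}{g(k+u_i)-g(k)}\in(0,1)
$$
satisfies $r(k+v_i)\ge r(k)$. If the cube is $i$-bad and $a=g(k+u_i)$, then $a<\gamma$ and
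$$
r(k+v_i)-r(k)=\frac{a+\alpha}{\gamma+\alpha}-\frac a{\gamma+\beta}\ge\frac1{q+1}.
$$
So each line of cubes in the direction $v_i$ contains at most $q$ cubes that are $i$-bad. The first $q$ cubes on these lines are those with $\min_{j\ne i}k_j<q$. Hence the proportion of $i$-bad cubes is at most $1-(1-q/N)^{d-1}$, and some cube is not $i$-bad for any $i$.

For each $i$, choose a face of this cube perpendicular to $u_i$ on which the oscillation of $g_{i,k_i}$ is less than the corresponding $\gamma/q$. The $d$ faces have a common vertex. Let $w_j\in W_+$ be the increment of $\phi$ along the edge parallel to $u_j$ at this vertex, and let $\lambda_i=\lambda_{i,k_i}/\lambda_{i,k_i}(w_i)$.
\end{proof}

For a real Hilbert space $H$, we order the Minkowski space $\R\oplus H$ by the cone $\{(t,x):t\ge\|x\|\}$. For $t>0$ this is the inclusion order of the balls with centre $x$ and radius $t$.

\begin{corollary}
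The poset $\{0,\dots,22\}^3$ has no order embedding into any Minkowski space. For $n\ge2$, the poset $\{0,\dots,n^3(n+1)\}^{n+1}$ has no order embedding into $S_n$.
\end{corollary}

\begin{proof}
For the first assertion take $d=3$, $q=4$ and $N=22$ in Proposition \ref{grid}. This is allowed, since $3(22^2-18^2)=480<22^2$. The vector $z_3=2w_1+2w_2-w_3$ satisfies $\lambda_3(z_3)<0<\lambda_1(z_3)$. So neither $z_3$ nor $-z_3$ is positive, and $Q(z_3)<0$, where $Q(t,x)=t^2-\|x\|^2$. The same holds for the vectors $z_1,z_2$ obtained by permuting the indices cyclically. But expansion gives $\sum_iQ(z_i)=9\sum_iQ(w_i)\ge0$.

For the second assertion take $d=n+1$, $q=n^2$ and $N=n^3(n+1)$, which is allowed by Bernoulli's inequality. Put $w=\sum_jw_j$, and let $a_j=w^{-1/2}w_jw^{-1/2}$ on the range of $w$. Then $w_j\le(\operatorname{tr}a_j)w$. Applying $\lambda_j$ gives $1<(1+1/n)\operatorname{tr}a_j$. Hence $\operatorname{rank}w=\sum_j\operatorname{tr}a_j>n$, which is impossible.
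\end{proof}

\section{Applications, examples and final remarks}

Theorem \ref{exact} turns nonlinear embedding problems into linear ones, which can often be solved exactly. In the next statement, ``embeds'' may refer to the whole space, to some nonempty open subset, or to all finite subsets. The three meanings are equivalent by Theorem \ref{exact}.

\begin{corollary}
\begin{enumerate}
\item A space ordered by a polyhedral cone with $p$ facets embeds into $\R^n$, with the coordinatewise order, if and only if $n\ge p$.
\item For $d,n\ge2$, the $d$-dimensional Minkowski space embeds into $S_n$ if and only if $d\le2n$.
\item The space $S_m$ embeds into the real symmetric $n\times n$ matrices if and only if $n\ge2m-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
A polyhedral cone with $p$ facets is defined by $p$ linear inequalities and by no fewer. This gives (1).

In (2) and (3), we may assume that a linear order embedding $L$ sends $e$ to the identity matrix. The state space of $V$ is then the convex hull of the compact set of states $x\mapsto\langle(Lx)\xi,\xi\rangle$, $\|\xi\|=1$. So its extreme points lie in a smooth image of a projective space, whose dimension is $2n-2$ in the complex case and $n-1$ in the real case. The extreme states form a manifold of dimension $d-2$ in (2) and $2m-2$ in (3). This proves necessity.

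For sufficiency in (2), use the map
$$
\R\oplus\R\oplus\C^{n-1}\ni(t,s,z)\mapsto\begin{bmatrix}t+s&z^*\\ z&(t-s)I\end{bmatrix}.
$$
For sufficiency in (3), restrict the quadratic form $\xi\mapsto\langle X\xi,\xi\rangle$ to the real subspace $\{\xi\in\C^m:\xi_1\in\R\}$. Every vector has a unimodular multiple in this subspace.
\end{proof}

Next we extend the theorem of Felsner, Fishburn and Trotter in two directions. First, the octant may be replaced by any cone that is not a Lorentz cone.

\begin{corollary}
Every finite subset of $V$ is a sphere order if and only if $V$ is linearly order isomorphic to a Minkowski space.
\end{corollary}

\begin{proof}
Suppose that every finite subset is a sphere order. Theorem \ref{main} gives $\eps$-embeddings into $\R\oplus\ell^2$. Each has its range in a Minkowski subspace of dimension $\dim V+1$, and all these subspaces are isomorphic. By Theorems \ref{main} and \ref{exact}, $V$ is isomorphic to a subspace of a Minkowski space that meets the interior of the cone. Such a subspace is itself a Minkowski space. The converse is trivial.
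\end{proof}

Second, we can decide exactly which convex bodies may replace the Euclidean ball. We use two results of Benoist \cite[Proposition 1.6]{Be} on properly convex open sets in a projective space and their Hilbert metrics. For each $\delta$, the $\delta$-hyperbolic sets form a closed family. Moreover, a set is Gromov hyperbolic if all properly convex open sets in the closure of its projective orbit are strictly convex.

\begin{corollary}
Let $\Omega\subset\R^d$, $d\ge2$, be a convex body. Every finite subset of $\R^3$ is order isomorphic to a family of positive homothets of $\Omega$, ordered by inclusion, if and only if the Hilbert metric on the interior of $\Omega$ is not Gromov hyperbolic.
\end{corollary}

\begin{proof}
We have $a+t\Omega\subset a'+t'\Omega$ if and only if $t\le t'$ and $a-a'\in(t'-t)\Omega$. So the inclusion order is given by the cone over $-\Omega$. By Theorem \ref{main}, the first condition says that the octant is a limit of sections of this cone. As in the proof of Theorem \ref{exact}, we may take the sections to meet the interior. The condition therefore says that a triangle is a limit of projective images of plane sections of the interior of $\Omega$.

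Plane sections are isometrically embedded, and the Hilbert geometry of a triangle is a normed plane. So the condition fails if $\Omega$ is hyperbolic. If $\Omega$ is not hyperbolic, its orbit closure contains a set with a plane section $\Omega'$ that is not strictly convex. Following Benz\'ecri \cite{Bz}, we note that the dual of $\Omega'$ has a corner, and that blowing up this corner gives a triangle. Dualizing again, we find a triangle in the orbit closure of $\Omega'$. Embeddability of all finite subsets is a transitive relation, so Theorem \ref{main} completes the proof.
\end{proof}

Let us show that limits are needed in Theorem \ref{main}. Let $V_+$ be the octant in $\R^3$, and let $W_+=\{w\in V_+:w_3\le w_1+w_2\}$. The second cone has four facets, so there is no linear order embedding of $V$ into $W$. However, the sections of $W_+$ given by $L_kx=(x_1,x_2,x_3/k)$ converge to $V_+$. Thus every finite subset of $V$ embeds into $W$.

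The linear map in Theorem \ref{matrix} cannot in general be obtained by differentiating the given embedding. For example, if $f$ is a strictly increasing singular function, then $(s,t)\mapsto\operatorname{diag}(f(s),f(t))$ is a continuous order embedding of $\R^2$ into $S_2$ whose derivative vanishes almost everywhere.

Two questions remain. Our proof of Theorem \ref{uniform} gives no bound for the size of $F$, and we have explicit bounds only for orthants. Also, Theorem \ref{main} corresponds to the almost isometric case of Ribe's theorem. We do not know whether it has a version with distortion, for maps that preserve the order of one cone and reflect only the order of a larger one.

\end{document}
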